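\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Ord}{\mathsf{O}}
\newcommand{\HA}{\mathrm{HA}_2}
\newcommand{\PA}{\mathrm{PA}_2}
\newcommand{\Z}{\mathrm{Z}_2}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Node}{\mathrm{Node}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
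\newcommand{\cat}{{\ast}}
\newcommand{\gd}{\hookrightarrow}
\newcommand{\no}{{\sim}}

\title{System F on infinite data:\\
A representation theorem for inductive and coinductive types,
and a negative translation with state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Girard proved that the numerical functions representable in System F are exactly those that second-order arithmetic proves total. We prove the same for functions on infinite data. This covers Brouwer ordinals, streams, and arbitrary nestings of least and greatest fixed points over sums, products and countable powers, provided the component types are inhabited. Inputs need not be computable, and the proof of totality may be classical. The main tool is a negative translation that carries a finite descending sequence as its state, and which both preserves and reflects wellfoundedness. As an application, we show that the growth rates of System F terms on Brouwer ordinals are given exactly by the proof-theoretic dilator of second-order arithmetic.
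\end{abstract}

\section{Introduction}

Girard's representation theorem \cite{girard72,glt} measures the expressive power of polymorphism. A function on the natural numbers is representable in System F if and only if second-order arithmetic $\Z$ proves that some algorithm for it terminates. One can therefore show that a polymorphic program exists by an ordinary mathematical argument, without having to find its recursion scheme.

System F also encodes types whose elements are infinite \cite{wraith}. The basic example is the type $\Ord=\mu X.\,1+(\N\to X)$ of Brouwer ordinals, or countably branching wellfounded trees. Which functions on such types are representable? The usual proof of Girard's theorem does not say. It removes classical logic by Friedman's translation \cite{friedman}, which applies because termination is $\Pi^0_2$. For a function $\Ord\to\Ord$, totality means that wellfounded inputs give wellfounded outputs, and this is a $\Pi^1_2$ statement. A negative translation of its proof yields a tree with a double negation at every node, which is not an element of $\Ord$.

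We answer the question by showing that Girard's characterisation continues to hold.

\medskip
\noindent\textbf{Main theorem.} \emph{Let $A$ and $B$ be closed types built from $1$, $\N$, $+$, $\times$, $\N\to(-)$, $\mu$ and $\nu$, with inhabited subexpressions. A function from the trees of type $A$ to the trees of type $B$ is representable in System F if and only if it is provably total in $\Z$.}
\medskip

The precise statement is Theorem \ref{thm:main}. The representing terms belong to pure System F, with no control operators, bar recursion or fixed point combinator.

Several neighbouring results are known. Finite data are treated by B\"ohm and Berarducci \cite{bohm}, Leivant \cite{leivant} and Krivine \cite{krivine}. Ordinals in the Church encoding are studied by Coquand, Hancock and Setzer \cite{chs}. Curzi and Das \cite{curzidas} determine the \emph{numerical} functions representable with positive fixed point types. When the input is a number or a sequence of numbers, classical proofs of wellfoundedness can be handled by Markov's rule together with the derived rule of bar induction \cite{hayashi}. Those rules do not directly allow a hypothesis saying that the input is itself wellfounded, and this is the case that we need.

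Our translation is assembled from existing ideas. Combining a negative translation with forcing goes back to Buchholz \cite{bfps}, and was developed by Coquand and Hofmann \cite{coquandhofmann} and Avigad \cite{avigad}. The reading of a forcing condition as the state of a program is due to Krivine and Miquel \cite{miquel}. It is known in point-free topology that a relation is inductively wellfounded precisely when no descending sequence can be added generically, a viewpoint advocated by Blechschmidt and Oldenziel \cite{multiverse}. Theorem \ref{thm:cons} is a syntactic form of this principle. The realizability interpretation is that of Leivant and Krivine.

What we claim as new is the representation theorem and its consequence for ordinals. We know of no earlier answer even for $\Ord\to\Ord$, although we also know of no source that poses the question as a formal open problem. Some restriction on types is necessary: Barendsen and Bezem \cite{barendsenbezem} give a bar recursive functional of type level $3$ that System F cannot define. We do not classify the types that lie between their example and ours.

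\subsubsection*{Overview of the paper}

\begin{itemize}
\item Section \ref{sec:data} describes the elements of a data type as labelled trees satisfying one wellfoundedness condition.
\item Section \ref{sec:real} sets up realizability and defines representability.
\item Section \ref{sec:state} gives the negative translation with state.
\item Sections \ref{sec:lower} and \ref{sec:upper} prove the two directions of the main theorem.
\item Section \ref{sec:ord} contains applications, and Section \ref{sec:future} some remaining questions.
\end{itemize}

\section{Data types and their trees}
\label{sec:data}

Consider the grammar
\[
A::=1\mid \N\mid A+A\mid A\times A\mid \N\to A\mid X\mid \mu X.A\mid \nu X.A .
\]
A \emph{data type} is a closed expression of this grammar with distinct bound variables. By a subexpression we always mean an occurrence, and $\sigma$ stands for either $\mu$ or $\nu$. Besides $\Ord$, examples include streams $\nu X.\,\N\times X$, stream processors $\nu X.\mu Y.\,(\N\times X)+(\N\to Y)$, and the type $\mu X.\nu Y.\,X+Y$ of binary streams with finitely many zeros.

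\subsection{Trees}

We code finite sequences bijectively by numbers. The empty sequence is $\varepsilon$, concatenation is written $\cat$, and we assume $s<s\cat n$.

Fix a data type $A$ and a labelling $t:\NN\to\NN$. We define the \emph{positions} of $t$, each of which has a subexpression of $A$ as its \emph{type}. The sequence $\varepsilon$ is a position of type $A$, and the children of a position $s$ are as follows:
\[
\begin{array}{l|l}
\text{type of }s&\text{children of }s\\\hline
1\text{ or }\N&\text{none}\\
C_0+C_1&s\cat0,\text{ of type $C_0$ if $t(s)=0$ and $C_1$ otherwise}\\
C_0\times C_1&s\cat0\text{ of type }C_0\text{ and }s\cat1\text{ of type }C_1\\
\N\to C&s\cat n\text{ of type }C,\text{ for every }n\\
\sigma X.C&s\cat0\text{ of type }C\\
X&s\cat0,\text{ whose type is the binder }\sigma X.C\text{ of }X
\end{array}
\]
We call $t$ \emph{normal} if $t(s)\le1$ at positions of sum type, and $t(s)=0$ unless $s$ is a position of sum type or of type $\N$.

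If $s$ has type $B$, its \emph{region} $\Reg(s)$ consists of the positions $u$ extending $s$ such that the type of every position from $s$ to $u$ inclusive is a subexpression of $B$. If $s$ has type $\sigma X.C$, we put
\[
\Next(s):=\{u\cat0\mid u\in\Reg(s\cat0)\text{ and the type of $u$ is an occurrence of }X\}.
\]
Finally, $v\prec^A_t s$ means that $s$ has a type of the form $\mu X.C$ and $v\in\Next(s)$. These relations, and the reflexive transitive closure $\Next^*$, are primitive recursive in $t$. Normality is a $\Pi^0_1$ condition.

\begin{defi}
The set $\sem A$ of \emph{trees of type $A$} consists of the normal $t$ for which $\prec^A_t$ is wellfounded.
\end{defi}

This is the familiar parity condition: on every infinite branch, the outermost binder that is met infinitely often must be a $\nu$.

\begin{defi}
A function $f:\sem A\to\sem B$ is \emph{provably total} if it is computed by an oracle machine $e$ such that $\Z$ proves: for every $t\in\sem A$, the function $\{e\}^t$ is total and belongs to $\sem B$.
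\end{defi}

Since this sentence is $\Pi^1_2$, allowing dependent choice in its proof would make no difference \cite[Section VII.6]{simpson}.

\subsection{The systems $\HA$ and $\PA$}

Fix a finite list $\vec g$ of unary function symbols. The terms of $\HA$ are built from symbols for the functions primitive recursive in $\vec g$. Formulas are built from equations and predicate variables using $\to$, $\forall x$ and $\forall X$. Falsity is $0=1$, and the other connectives have their second-order definitions. The logic is intuitionistic, with full comprehension. The axioms are the defining equations, equality, induction and ex falso quodlibet. Adding $\neg\neg\varphi\to\varphi$ gives $\PA$, which interprets $\Z$ in the usual way.

We identify a primitive recursive relation with the equation given by its characteristic function. Throughout, $\Gamma$ is a set of universally quantified equations, and $R,S$ are binary relations primitive recursive in $\vec g$. We write
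\[
\begin{aligned}
\Prog_R(X)&:=\forall x\,(\forall y\,(yRx\to Xy)\to Xx),\\
\Acc_R(x)&:=\forall X\,(\Prog_R(X)\to Xx),\\
\WF(R)&:=\forall X\,(\Prog_R(X)\to\forall x\,Xx).
\end{aligned}
\]
Then $\HA$ proves $\Acc_R(x)\leftrightarrow\forall y\,(yRx\to\Acc_R(y))$ and $\WF(R)\leftrightarrow\forall x\,\Acc_R(x)$.

\section{A realizability interpretation into System F}
\label{sec:real}

We read data types as types of System F through the standard encodings
\[
\begin{aligned}
1&=\forall Z.\,Z\to Z,& \N&=\forall Z.\,Z\to(Z\to Z)\to Z,\\
A\times B&=\forall Z.\,(A\to B\to Z)\to Z,& A+B&=\forall Z.\,(A\to Z)\to(B\to Z)\to Z,\\
\mu X.A&=\forall X.\,(A\to X)\to X,& \nu X.A&=\forall Z.\,(\forall X.\,(X\to A)\to X\to Z)\to Z.
\end{aligned}
\]
A data type is \emph{proper} if each subexpression, with free variables $X_1,\dots,X_k$ say, is inhabited in the context $z_1:X_1,\dots,z_k:X_k$. This excludes subexpressions such as $\mu X.X$. All the examples above are proper.

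\subsection{Realizability}

To apply terms to noncomputable inputs we use an oracle, as in \cite{barendsenbezem}. For $o:\NN\to\NN$, let $\Lambda_o$ be the set of open untyped $\lambda$-terms with a constant $\mathsf o$, modulo $\beta$ and the rules $\mathsf o\,\overline n=\overline{o(n)}$ on Church numerals. The Church--Rosser property holds \cite[Theorem 15.3.3]{barendregt}, so distinct numerals stay distinct. A term of System F acts through its erasure. For $U,V\subseteq\Lambda_o$, let $U\to V$ be the set of terms that map $U$ into $V$ by application.

A \emph{specification} is a formula of the grammar
\[
\varphi::=X\vec e\mid\varphi\to\varphi\mid c\gd\varphi\mid\forall x\,\varphi\mid\forall X\,\varphi,
\]
where the \emph{condition} $c$ is an equation. Its type $\tau(\varphi)$ is obtained by deleting all conditions, number terms and number quantifiers. Given $o$, $\vec g$ and values for the variables, where $X$ ranges over families of subsets of $\Lambda_o$, its set of realizers is defined by
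\[
|X\vec e\,|=X(\vec e),\qquad |\varphi\to\psi|=|\varphi|\to|\psi|,\qquad
|c\gd\varphi|=\begin{cases}|\varphi|&\text{if $c$ holds,}\\ \Lambda_o&\text{otherwise,}\end{cases}
\]
with both quantifiers read as intersections.

We call $\varphi$ \emph{F-realizable over $\Gamma$} if a single closed term of type $\tau(\varphi)$ realizes it for all $o$, all $\vec g$ satisfying $\Gamma$, and all values of the variables. By the usual soundness theorem \cite{krivine}, F-realizability is preserved by intuitionistic second-order deduction. It is immediate that $c$ may be assumed true when verifying a realizer of $c\gd\varphi$, and that number terms with equal values may be interchanged. We put
\[
\begin{aligned}
\Nat(x)&:=\forall X\,(X0\to\forall y\,(Xy\to X(y+1))\to Xx),\\
\Tot(g)&:=\forall x\,(\Nat(x)\to\Nat(g(x))).
\end{aligned}
\]
The term $\num:=\lambda m.\,m\,\overline0\,\mathsf{succ}$ sends each realizer of $\Nat(n)$ to $\overline n$. The test for zero realizes $\Nat(x)\to(x=0\gd Z)\to(x\ne0\gd Z)\to Z$.

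Formulas of $\HA$ become specifications under the following translation, which commutes with $\to$ and fixes $X\vec e$:
\[
\begin{aligned}
(e=e')^\circ&:=\forall Z\,((e=e'\gd Z)\to Z),\\
(\forall x\,\varphi)^\circ&:=\forall x\,(\Nat(x)\to\varphi^\circ),\\
(\forall X\,\varphi)^\circ&:=\forall X\,((0=1\gd X\vec0)\to\varphi^\circ).
\end{aligned}
\]
The last premise is realized by every term. It serves only to supply an element of type $X$, which we call a \emph{default}. Any specification whose type is inhabited can be substituted for a variable with a default.

\begin{prop}
\label{prop:extract}
If $\HA+\Gamma$ proves a sentence $\varphi$, then $\Tot(\vec g)\to\varphi^\circ$ is F-realizable over $\Gamma$.
\end{prop}

\begin{proof}
We use induction on derivations, assuming $\Nat(x)$ for each free $x$ and a default for each free $X$. Every type $\tau(\psi^\circ)$ then has an inhabitant $d_\psi$.

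A true equation is realized by the identity. A false one has no realizer, as we see by taking $Z=\emptyset$. This deals with the equational axioms. It also shows that $\lambda p\,x.\,x$ realizes substitution of equals, and that $\lambda p.\,d_\psi$ realizes $(0=1\to\psi)^\circ$. Induction follows by instantiating $\Nat(x)$ with the predicate $\Nat(y)\wedge\psi(y)^\circ$. In the same way $\Tot(\vec g)$ gives $\Nat(e)$ for every term $e$, as required to eliminate a number quantifier. To eliminate a predicate quantifier at $\psi$ we supply $d_\psi$. The remaining rules are rules of intuitionistic logic.
\end{proof}

\subsection{Representability}

For each subexpression $B$ of a data type, we define a specification $B_g[s]$. Its realizers are the encodings of the part of the labelling $g$ that starts at $s$. Omitting the subscript:
\[
\begin{aligned}
1[s]&:=\forall Z\,(Z\to Z),\qquad \N[s]:=\Nat(g(s)),\qquad X[s]:=X(s\cat0),\\
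(C_0+C_1)[s]&:=\forall Z\,\big((g(s)=0\gd(C_0[s\cat0]\to Z))\\
&\hspace{5em}\to(g(s)\ne0\gd(C_1[s\cat0]\to Z))\to Z\big),\\
(C_0\times C_1)[s]&:=\forall Z\,((C_0[s\cat0]\to C_1[s\cat1]\to Z)\to Z),\\
(\N\to C)[s]&:=\forall n\,(\Nat(n)\to C[s\cat n]),\\
(\mu X.C)[s]&:=\forall X\,(\forall u\,(C[u\cat0]\to Xu)\to Xs),\\
(\nu X.C)[s]&:=\forall Z\,(\forall X\,(\forall u\,(Xu\to C[u\cat0])\to Xs\to Z)\to Z).
\end{aligned}
\]
Note that $\tau(B[s])$ is exactly the encoding of $B$. Free variables occur only positively. Hence for $B=\sigma X.C$ the Knaster--Tarski argument makes both directions of
\begin{equation}
\label{eq:fold}
B[s]\leftrightarrow C[s\cat0]\{X:=B[\cdot]\}
\end{equation}
F-realizable, by pure logic.

\begin{defi}
A term $m\in\Lambda_o$ \emph{represents} $t\in\sem A$ if it realizes $A_g[\varepsilon]$ when $g$ is interpreted by $t$. A closed term $M:A\to B$ of System F \emph{represents} $f:\sem A\to\sem B$ if, for every oracle, $Mm$ represents $f(t)$ whenever $m$ represents $t$.
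\end{defi}

We will see that a term represents at most one tree of a given type (Lemma \ref{lem:read}), and that every tree of a proper type has a representative (Lemma \ref{lem:in}).

\begin{thm}[Representation]
\label{thm:main}
Let $A$ and $B$ be proper data types. A function $f:\sem A\to\sem B$ is represented by a term of System F if and only if it is provably total.
\end{thm}

\section{A negative translation with state}
\label{sec:state}

Fix a relation $S$ whose wellfoundedness we wish to prove, and work in $\HA+\Gamma$. A \emph{state} $\pi$ is a nonempty sequence $\langle a_0,\dots,a_k\rangle$ with $a_{i+1}Sa_i$ for all $i<k$. We write $\pi'\sqsupseteq\pi$ if the state $\pi'$ extends or equals $\pi$. The role of falsity will be played by
\[
E(\langle a_0,\dots,a_k\rangle):=\Acc_S(a_k).
\]
Call a predicate on states \emph{monotone} if it is preserved under extension. Then $E$ is monotone. For any predicate $P$ put
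\[
(\no P)(\pi):=\forall\pi'\sqsupseteq\pi\,(P(\pi')\to E(\pi')).
\]
The predicate $\no P$ is always monotone, and $\no$ reverses implications. If $P$ is monotone then $P$ implies $\no\no P$, and so $\no\no\no P$ is equivalent to $\no P$.

\begin{defi}
Associate with each predicate variable $X$ a variable $X^+$ having one more argument. For each formula $\varphi$ of $\PA$, define $\pi\Vdash\varphi$ as follows:
\begin{itemize}
\item $\pi\Vdash e=e'$ is $e=e'\vee E(\pi)$,
\item $\pi\Vdash X\vec e$ is $(\no\no X^+(\vec e,\cdot))(\pi)$,
\item $\pi\Vdash\varphi\to\psi$ is $\forall\pi'\sqsupseteq\pi\,(\pi'\Vdash\varphi\to\pi'\Vdash\psi)$,
\item $\pi\Vdash\forall x\,\varphi$ is $\forall x\,(\pi\Vdash\varphi)$, and $\pi\Vdash\forall X\,\varphi$ is $\forall X^+(\pi\Vdash\varphi)$.
\end{itemize}
We write $\widehat\varphi$ for the predicate $\pi\mapsto(\pi\Vdash\varphi)$.
\end{defi}

\begin{lem}
\label{lem:regular}
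For each $\varphi$, the predicate $\widehat\varphi$ is monotone and equivalent to $\no\no\widehat\varphi$. Moreover $E$ implies $\widehat\varphi$, and $\widehat{\neg\varphi}$ is equivalent to $\no\widehat\varphi$.
\end{lem}

\begin{proof}
Monotonicity is clear. We show by induction on $\varphi$ that $(\no\no\widehat\varphi)(\pi)$ implies $\pi\Vdash\varphi$.
\begin{itemize}
\item For an equation, decide whether it is true. If it is false then $\no\widehat\varphi$ holds at every state, which gives $E(\pi)$.
\item For $X\vec e$, the predicate $\widehat\varphi$ has the form $\no P$ with $P$ monotone.
\item Let $\varphi$ be $\psi\to\chi$, and let $\pi'\sqsupseteq\pi$ force $\psi$. On extensions of $\pi'$ the predicate $\widehat\varphi$ implies $\widehat\chi$. Hence $(\no\no\widehat\chi)(\pi')$, and the induction hypothesis gives $\pi'\Vdash\chi$.
\item A quantified formula implies each instance $\widehat\psi$. So we have $(\no\no\widehat\psi)(\pi)$ for each instance, and apply the induction hypothesis.
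\end{itemize}
Since $E$ implies $\no P$ for every $P$, it implies $\widehat\varphi$. The last claim holds because $\pi\Vdash0=1$ is equivalent to $E(\pi)$.
\end{proof}

\begin{prop}[Soundness]
\label{prop:sound}
If $\PA+\Gamma$ proves $\varphi$, then $\HA+\Gamma$ proves that every state forces $\varphi$.
\end{prop}

\begin{proof}
We show by induction on derivations that a state which forces the open assumptions forces the conclusion.
\begin{itemize}
\item The rules for implication and number quantifiers, and the introduction of $\forall X$, are verified as in any Kripke model with constant domain.
\item To eliminate $\forall X\,\chi$ at $\psi$, instantiate $X^+(\vec x,\pi)$ by $\pi\Vdash\psi(\vec x)$. By Lemma \ref{lem:regular}, $X\vec e$ and $\psi(\vec e)$ are then forced by the same states. Hence so are $\chi$ and $\chi\{X:=\psi\}$.
\item Double negation elimination and ex falso follow from Lemma \ref{lem:regular}.
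\item True equations are forced, which covers the defining equations and $\Gamma$. If $\pi\Vdash e=e'$, then either $e=e'$ or $\pi$ forces everything. This gives substitution of equals.
\item If $\pi$ forces $\psi(0)$ and $\forall x\,(\psi(x)\to\psi(x+1))$, then $\pi\Vdash\psi(x)$ follows by induction on $x$.\qedhere
\end{itemize}
\end{proof}

The translation preserves the wellfoundedness of every relation $R$, and reflects that of the particular relation $S$.

\begin{lem}[Preservation]
\label{lem:pres}
If $\WF(R)$, then every state forces $\WF(R)$.
\end{lem}

\begin{proof}
Fix $X^+$ and let $\pi\Vdash\Prog_R(X)$. We prove $\pi\Vdash Xx$ by $R$-induction on $x$. It suffices to show that $\pi\Vdash\forall y\,(yRx\to Xy)$. Let $\pi'\sqsupseteq\pi$ force $yRx$. If $yRx$ holds, then $\pi'\Vdash Xy$ by the induction hypothesis and monotonicity. Otherwise $E(\pi')$ holds, and $\pi'$ forces everything.
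\end{proof}

\begin{lem}[Reflection]
\label{lem:refl}
If $\langle a\rangle\Vdash\WF(S)$, then $\Acc_S(a)$.
\end{lem}

\begin{proof}
Let $G_x(\pi)$ say that $x$ occurs in $\pi$, and put $X^+(x,\cdot):=\no G_x$. As $G_x$ is monotone, $\pi\Vdash Xx$ is equivalent to $(\no G_x)(\pi)$.

We claim that every state forces $\Prog_S(X)$. Suppose that $\pi\Vdash\forall y\,(ySx\to Xy)$, so that $(\no G_y)(\pi)$ holds whenever $ySx$. Let $\pi'\sqsupseteq\pi$ contain $x$. We must show $E(\pi')$, and there are two cases.

If $x$ is followed in $\pi'$ by some $y$, then $ySx$ and $G_y(\pi')$, so $E(\pi')$. Otherwise $x$ is the last entry of $\pi'$. For each $y$ with $ySx$, the sequence $\pi'\cat y$ is a state that extends $\pi$ and contains $y$. Thus $E(\pi'\cat y)$, which says $\Acc_S(y)$. It follows that $\Acc_S(x)$, and this is $E(\pi')$.

By the claim and the hypothesis, $\langle a\rangle\Vdash Xa$. Since $G_a(\langle a\rangle)$ holds, we obtain $E(\langle a\rangle)$.
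\end{proof}

\begin{thm}
\label{thm:cons}
If $\PA+\Gamma$ proves $\WF(R)\to\WF(S)$, then so does $\HA+\Gamma$.
\end{thm}

\begin{proof}
Assume $\WF(R)$. By Proposition \ref{prop:sound} and Lemma \ref{lem:pres}, every state $\langle a\rangle$ forces $\WF(S)$. By Lemma \ref{lem:refl}, every $a$ is accessible.
\end{proof}

\section{From proofs to terms}
\label{sec:lower}

To use Theorem \ref{thm:cons}, we must convert within System F between an element of a data type and a labelling equipped with a realizer of its wellfoundedness. Fix a proper data type $A$. Positions now refer to the labelling $g$, and $\Acc$ refers to $\prec^A_g$.

\subsection{Nested fixed points and accessibility}

For a subexpression $B$ of $A$, define the formula of $\HA$
\[
H_B(s):=\forall u\in\Reg(s)\,\Big(\Acc(u)\wedge\bigwedge_{X\text{ free in }B}(u\text{ has type }X\to X(u\cat0))\Big).
\]
If $B=\sigma X.C$, let $L(s)$ be $H_C(s\cat0)$ with the conjunct for $X$ omitted. For $s$ of type $B$, the definition of $\Next$ gives
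\begin{equation}
\label{eq:step}
H_C(s\cat0)\leftrightarrow L(s)\wedge\forall v\in\Next(s)\,Xv .
\end{equation}

\begin{lem}
\label{lem:fix}
The following are provable in $\HA$ for positions $s$ of type $B$.
\begin{enumerate}
\item If $B$ is a variable $X$, then $H_B(s)\leftrightarrow X(s\cat0)$.
\item If $B$ is neither a variable nor a fixed point, then $H_B(s)$ holds if and only if $H_C(v)$ holds for every child $v$ of $s$, where $C$ is the type of $v$.
\item If $B$ is $\mu X.C$ (respectively $\nu X.C$), then on positions of type $B$ the predicate $H_B$ is the least (respectively greatest) fixed point of the operator in $X$ given by \eqref{eq:step}, and satisfies the corresponding induction (respectively coinduction) principle.
\end{enumerate}
\end{lem}

\begin{proof}
A position whose type is not a $\mu$-expression has no predecessors, so it is accessible. In (1) we have $\Reg(s)=\{s\}$. In (2), a path can leave the type of a child only through a variable that is free in $B$, and it then leaves $B$ too. So $\Reg(s)$ consists of $s$ and the regions of its children.

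In (3), $\Reg(s)$ is the union of the sets $\{v\}\cup\Reg(v\cat0)$ for $v\in\Next^*(s)$. Hence
\[
H_B(s)\leftrightarrow\forall v\in\Next^*(s)\,(\Acc(v)\wedge L(v)).
\]
The predecessors of $s$ all lie in $\Next(s)$, so it follows that
\[
H_B(s)\leftrightarrow L(s)\wedge\forall v\in\Next(s)\,H_B(v).
\]
Suppose that $B$ is a $\mu$-expression and $X$ is closed under the operator. The predecessors of $s$ are now exactly the elements of $\Next(s)$. So $H_B(s)\to Xs$ holds for all accessible $s$ of type $B$ by induction, and $H_B(s)$ itself implies $\Acc(s)$.

Suppose instead that $B$ is a $\nu$-expression, that $X$ is contained in its image under the operator, and that $Xs$ holds. Induction on the length of a $\Next$-chain gives $Xv$, and hence $L(v)$, for all $v\in\Next^*(s)$. These $v$ are trivially accessible, so $H_B(s)$ holds.
\end{proof}

\begin{prop}
\label{prop:equiv}
Both of the following are F-realizable:
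\[
\Tot(g)\to A_g[\varepsilon]\to\WF(\prec^A_g)^\circ,\qquad
\Tot(g)\to\WF(\prec^A_g)^\circ\to A_g[\varepsilon].
\]
\end{prop}

\begin{proof}
We prove the following by induction on the subexpression $B$. Given $\Tot(g)$, $\Nat(s)$ and defaults for the free variables of $B$, both directions of $B[s]\leftrightarrow H_B(s)^\circ$ are F-realizable under the condition that $s$ has type $B$. This suffices, because $\HA$ proves $H_A(\varepsilon)\leftrightarrow\WF(\prec^A_g)$.

We use \eqref{eq:step} and Lemma \ref{lem:fix} through Proposition \ref{prop:extract}. Every predicate substituted for $X$ below has an inhabited type. For the predicate $B[\cdot]$, this is the assumption that $A$ is proper.

The cases of $1$, variables, products and $\N\to C$ follow at once from parts (1) and (2) of the lemma and the induction hypothesis. For $\N$, the specification $B[s]$ follows from $\Tot(g)$ and $\Nat(s)$. For a sum, in the forward direction we instantiate $Z$ by $H_B(s)^\circ$ and apply the induction hypothesis under each of the two conditions. In the backward direction we compute $g(s)$, test it for zero, and use the appropriate injection. Four cases remain.
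\begin{itemize}
\item ($\mu$, forward) Instantiate $X$ in $B[s]$ by
\[
P(u):=\Nat(u)\to(u\text{ has type }B\gd H_B(u)^\circ).
\]
We must derive $P(u)$ from $C[u\cat0]\{X:=P\}$. So assume $\Nat(u)$ and that $u$ has type $B$. The induction hypothesis and \eqref{eq:step} give $L(u)^\circ$, together with $P(v)$ for every $v\in\Next(u)$ for which $\Nat(v)$ is supplied. Such a $v$ has type $B$, so we obtain $H_B(v)^\circ$. The fixed point property gives $H_B(u)^\circ$.

\item ($\mu$, backward) Apply the induction principle of Lemma \ref{lem:fix} with $X:=B[\cdot]$. Its premise follows from the induction hypothesis for $C$ and \eqref{eq:fold}.

\item ($\nu$, forward) Apply the coinduction principle with $X:=B[\cdot]$. Its premise again follows from \eqref{eq:fold} and the induction hypothesis.

\item ($\nu$, backward) Put $P(u):=\Nat(u)\wedge(u\text{ has type }B\wedge H_B(u))^\circ$. From $P(u)$, the fixed point property gives $L(u)^\circ$, together with $P(v)$ for every $v\in\Next(u)$ for which $\Nat(v)$ is supplied. By \eqref{eq:step} and the induction hypothesis we obtain $C[u\cat0]\{X:=P\}$. Since $P(s)$ holds, $P$ witnesses $B[s]$.\qedhere
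\end{itemize}
\end{proof}

The hypothesis $\Tot(g)$ can itself be recovered from the input.

\begin{lem}
\label{lem:read}
The specification $A_g[\varepsilon]\to\Tot(g)$ is F-realizable over the axiom that $g$ is normal. In particular, a term represents at most one tree of type $A$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_k$ list the subexpressions of $A$. Let $\varphi_i(s)$ be $B_i[s]$ with each free variable replaced by the specification of its binder, repeatedly until no free predicate variables remain. Let $c_i(s)$ say that $s$ is a position of type $B_i$, and let $c_0(s)$ say that $s$ is not a position. Put
\[
\begin{aligned}
D(s):=\forall Z\,\big(&(c_0(s)\gd Z)\to(c_1(s)\gd(\varphi_1(s)\to Z))\to\cdots\\
&\to(c_k(s)\gd(\varphi_k(s)\to Z))\to Z\big).
\end{aligned}
\]
The hypothesis gives $D(\varepsilon)$. From $D(s)$ and $\Nat(n)$ we obtain $D(s\cat n)$ by cases. We test whether $n$ is $0$ or $1$, and then eliminate a sum, project, apply to $n$ or use \eqref{eq:fold}, according to the table of children. This does not require $\Tot(g)$, since eliminating a sum supplies the relevant condition on $g(s)$.

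Decoding a sequence is primitive recursive and does not involve $g$. Induction along the initial segments of $s$ therefore gives $\Nat(s)\to D(s)$. Finally, $D(s)$ gives $\Nat(g(s))$. This is immediate at type $\N$. By normality, the label at a sum is $0$ or $1$ according to the injection, and every other label is $0$.
\end{proof}

\subsection{Provably total functions are representable}

Let $f:\sem A\to\sem B$ be provably total by way of the machine $e$. We use two function symbols, $g$ for the input and $h$ for the output. Let $\Gamma_1$ say that $g$ is normal for $A$. Let $\Gamma_2$ say that whenever $\{e\}^g(n)$ halts within $k$ steps, its value is $h(n)$. Starting from a realizer of $A_g[\varepsilon]$, we proceed in four steps.

\begin{enumerate}
\item Lemma \ref{lem:read} gives $\Tot(g)$. Proposition \ref{prop:equiv} then gives $\WF(\prec^A_g)^\circ$.

\item Let $S$ consist of the instances $\langle n,k+1\rangle\,S\,\langle n,k\rangle$ for which $\{e\}^g(n)$ does not halt within $k$ steps. By assumption, $\PA+\Gamma_1$ proves $\WF(\prec^A_g)\to\WF(S)$ in the language with $g$ alone. By Theorem \ref{thm:cons}, so does $\HA+\Gamma_1$.

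Halting within $k$ steps is decidable, so $S$-induction proves in $\HA$ that for every $n$ the computation halts within some number of steps. Proposition \ref{prop:extract} now lets us compute such a number from $n$, and hence the value of the computation. Over $\Gamma_2$ this realizes $\Tot(h)$.

\item By assumption, $\PA+\Gamma_1+\Gamma_2$ proves $\WF(\prec^A_g)\to\WF(\prec^B_h)$. Theorem \ref{thm:cons} and Proposition \ref{prop:extract} give $\WF(\prec^B_h)^\circ$.

\item Proposition \ref{prop:equiv}, applied to $B$ and $h$, gives $B_h[\varepsilon]$.
\end{enumerate}

We obtain a closed term $M:A\to B$ that realizes $A_g[\varepsilon]\to B_h[\varepsilon]$ over $\Gamma_1+\Gamma_2$. For each $t\in\sem A$, the interpretation $g:=t$, $h:=f(t)$ satisfies these axioms. Hence $M$ represents $f$, and one direction of Theorem \ref{thm:main} is proved.

\section{From terms to proofs}
\label{sec:upper}

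For the converse we run the term on an encoding of the input and read off the result. The encoding and decoding need not be typed, so they may use a fixed point combinator $\mathsf Y$.

A type $T$ of System F is itself a specification, with nullary predicate variables, and we write $\|T\|$ for its set of realizers. Every closed term of type $T$ belongs to $\|T\|$. For any fixed specification, the set of realizers exists in $\Z$ by comprehension, with the oracle as a parameter. For any fixed derivation, the verification of soundness is a finite argument about these sets. Thus the constructions above, and the two lemmas below, are provable in $\Z$ for each fixed choice of types and terms.

\begin{lem}
\label{lem:in}
For each proper $A$ there is a term $\inp_A$ such that, for every $t\in\sem A$ and with oracle $o:=t$, the term $\inp_A$ represents $t$ and belongs to $\|A\|$.
\end{lem}

\begin{proof}
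With $g:=t$, the term $\lambda m.\,\mathsf o(\num\,m)$ realizes $\Tot(g)$. By induction along $\prec^A_t$, the term
\[
\lambda d\,F.\ \mathsf Y(\lambda r\,x.\ F\,x\,(\lambda y\,p.\ r\,y))
\]
realizes $\WF(\prec^A_g)^\circ$. Here we use that the realizer $p$ exists only if $y$ is a predecessor of $x$. Proposition \ref{prop:equiv} turns these two terms into a representative $\inp_A$.

Next, $\|\N\|$ is the union of the sets $|\Nat(n)|$. One inclusion follows by using constant families. For the other, let $m\in\|\N\|$ and take fresh variables $z,f$. Instantiating at $\{f^nz\mid n\in\NN\}$ shows that $m\,z\,f=f^nz$ for some $n$. By substitution, $m$ realizes $\Nat(n)$.

Finally, we show by induction on $C$ that $|C[s]|\subseteq\|C\|$ for all $s$, provided that for each free variable $X$, every set of the family used on the left is contained in the set used on the right. The cases $\N$ and $\N\to C$ use the previous paragraph. For $\mu$, given a set, use the constant family at that set. For $\nu$, given a family, use its union. The other cases are immediate.
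\end{proof}

For decoding, we regard a term $w$ as a lazy tree. Its first projection is the label at the root, and its $n$th subtree $w\cdot n$ is its second projection applied to $\overline n$. Iterating this defines $w\cdot s$. Put $t_w(s):=n$ if the first projection of $w\cdot s$ equals $\overline n$. The partial function $t_w$ is computable from the oracle, by searching for a conversion.

Choose $\nil$ with $\nil=\langle\overline0,\lambda n.\,\nil\rangle$. Let $\node(a;w_0,\dots,w_{k-1})$ be a term with label $a$ and subtrees $w_0,\dots,w_{k-1},\nil,\nil,\dots$. We define terms $\out_C$, containing a variable $r_X$ for each $X$ free in $C$:
\[
\begin{aligned}
\out_1\,m&:=\nil,\qquad \out_\N\,m:=\node(\num\,m),\qquad \out_X\,m:=\node(\overline0;r_X\,m),\\
\out_{C_0+C_1}\,m&:=m\,(\lambda x.\,\node(\overline0;\out_{C_0}x))\,(\lambda x.\,\node(\overline1;\out_{C_1}x)),\\
\out_{C_0\times C_1}\,m&:=m\,(\lambda x\,y.\,\node(\overline0;\out_{C_0}x,\out_{C_1}y)),\\
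\out_{\N\to C}\,m&:=\langle\overline0,\lambda n.\,\out_C(m\,n)\rangle,\\
\out_{\mu X.C}\,m&:=m\,(\lambda x.\,\node(\overline0;\out_C\{r_X:=\lambda z.z\}\,x)),\\
\out_{\nu X.C}\,m&:=m\,(\lambda c.\,\mathsf Y(\lambda r_X\,x.\,\node(\overline0;\out_C(c\,x)))).
\end{aligned}
\]

\begin{lem}
\label{lem:out}
Let $B$ be a data type and let $w=\out_B\,m$.
\begin{enumerate}
\item If $m\in\|B\|$, then $t_w$ is total and belongs to $\sem B$.
\item If $m$ represents $t\in\sem B$, then $t_w=t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Node(a;U_0,U_1,\dots)$ be the set of terms with label $\overline a$ whose $n$th subtree lies in $U_n$, where any omitted $U_n$ is $\{\nil\}$. Given sets $U_X$ for the free variables, define
\[
\begin{aligned}
T(1)&:=\Node(0),& T(C_0+C_1)&:=\Node(0;T(C_0))\cup\Node(1;T(C_1)),\\
T(\N)&:=\textstyle\bigcup_n\Node(n),& T(C_0\times C_1)&:=\Node(0;T(C_0),T(C_1)),\\
T(X)&:=\Node(0;U_X),& T(\N\to C)&:=\Node(0;T(C),T(C),\dots).
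\end{aligned}
\]
Let $T(\sigma X.C)$ be the least or greatest fixed point of $U_X\mapsto\Node(0;T(C))$, according to $\sigma$.

By induction on $C$, if each $r_X$ maps $\|X\|$ into $U_X$, then $\out_C$ maps $\|C\|$ into $T(C)$. Only the fixed points need comment. For $\mu X.C$, take both $\|X\|$ and $U_X$ to be $T(\mu X.C)$. For $\nu X.C$, we are given a set $\|X\|$ and a term $c\in\|X\|\to\|C\|$. Let $r$ be the term that $\mathsf Y$ defines from $c$, and put $U_X:=\{r\,x\mid x\in\|X\|\}$. The induction hypothesis gives $U_X\subseteq\Node(0;T(C))$, so $U_X$ is contained in the greatest fixed point.

Thus $w\in T(B)$. Interpret each variable by the fixed point belonging to its binder. Induction on the length of $s$ shows that $w\cdot s\in T(C)$ if $s$ is a position of type $C$, and that $w\cdot s=\nil$ if $s$ is not a position. So $t_w$ is total and normal.

For wellfoundedness, fix a subexpression $\mu X.C$. Let $U$ consist of those $w'$ such that every position $s$ of type $\mu X.C$ with $w\cdot s=w'$ is accessible. Let $s$ have this type, and suppose that $w\cdot s\in\Node(0;T(C))$, computed with $U_X:=U$. The same induction on length, carried out inside $\Reg(s\cat0)$, gives $w\cdot v\in U$ for all $v\in\Next(s)$. These $v$ are therefore accessible, and so is $s$. Hence $U$ is closed under the operator and contains its least fixed point. It follows that all positions of type $\mu X.C$ are accessible.

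(2) Let $V_k(s)$ be the set of $w'$ such that $t_{w'}(u)=t(s\cat u)$ for all $u$ of length less than $k$. We prove the following by induction on $C$, for all $k$ at once. Suppose that each $r_X$ maps $X(v)$ into $V_k(v)$ whenever the type of $v$ is the binder of $X$. Then $\out_C$ maps $|C[s]|$ into $V_k(s)$ whenever $s$ has type $C$.

If $C$ is not a fixed point, this follows from the definitions and the normality of $t$. For $\mu X.C$, instantiate $X(u)$ by $V_k(u)$ when $u$ has this type, and by $\Lambda_o$ otherwise. For $\nu X.C$, we are given a family $X$ and a realizer $c$ of $\forall u\,(Xu\to C[u\cat0])$. Let $r$ be as before. By a side induction on $j\le k$, the term $r$ maps $X(u)$ into $V_j(u)$ for all $u$ of type $\nu X.C$. The case $j=0$ is trivial. For the step, the hypothesis for $C$ at level $j$ gives $\out_C(c\,x)\in V_j(u\cat0)$, and hence $r\,x\in V_{j+1}(u)$.

Taking $C:=B$ and $s:=\varepsilon$, with $k$ arbitrary, gives $t_w=t$.
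\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction was proved in Section \ref{sec:lower}. For the other, suppose that $M$ represents $f$. Let $e$ be the machine that, with oracle $t$, computes $t_w$ for $w:=\out_B(M\,\inp_A)$. By Lemmas \ref{lem:in} and \ref{lem:out}(2), it computes $f$. Moreover $\Z$ proves $M\in\|A\|\to\|B\|$. By Lemmas \ref{lem:in} and \ref{lem:out}(1), it therefore proves that $\{e\}^t$ is total and belongs to $\sem B$ for every $t\in\sem A$.
\end{proof}

\section{An application to ordinals}
\label{sec:ord}

For $t\in\sem\Ord$, let $\mathrm{rk}(t)$ be the rank of $\varepsilon$ with respect to $\prec^\Ord_t$. Every countable ordinal is the rank of some tree.

A \emph{dilator} \cite{girard81} is a functor on linear orders that preserves direct limits, pullbacks and wellfoundedness. Call a recursive dilator \emph{provable} if $\Z$ proves that it is a dilator. Aguilera and Pakhomov \cite{ap} define the $\Pi^1_2$ norm $|\Z|_{\Pi^1_2}$, and show that up to bi-embeddability it is the sum of an enumeration of the provable dilators. Since these are closed under finite sums, its value at an ordinal $\alpha$ is the supremum of $D(\alpha)$ over all provable $D$.

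\begin{cor}
For every countable ordinal $\alpha$,
\[
\sup\{\mathrm{rk}(f(t))\mid f:\sem\Ord\to\sem\Ord\text{ is representable and }\mathrm{rk}(t)\le\alpha\}=|\Z|_{\Pi^1_2}(\alpha).
\]
\end{cor}

\begin{proof}
Let $D$ be provable. For $t\in\sem\Ord$, let $K_t$ be the Kleene--Brouwer order on the positions of type $\Ord$. It is a wellorder of type at least $\mathrm{rk}(t)$. Let $f(t)\in\sem\Ord$ be the tree whose internal nodes are the descending sequences in $D(K_t)$. Then $f$ is provably total, hence representable, and $\mathrm{rk}(f(t))\ge D(\mathrm{rk}(t))$.

Conversely, let $f$ be representable, and let $e$ be a machine given by Theorem \ref{thm:main}. We apply the standard tree construction. For a linear order $\beta$, an \emph{attempt} consists of:
\begin{itemize}
\item a finite initial segment $p$ of a normal labelling,
\item a map $r$ into $\beta$, defined on the positions of type $\Ord$ in the domain of $p$, such that $v\prec s$ implies $r(v)<r(s)$,
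\item a finite descending sequence from $\varepsilon$ in the output, certified by computations of $e$ with oracle $p$ in at most $|p|$ steps.
\end{itemize}
Consider the tree of finite sequences of attempts in which each attempt extends the previous one, properly in the first and third components. Order attempts by a code for these two components, and then lexicographically by the values of $r$. Let $D(\beta)$ be the resulting Kleene--Brouwer order. Each element mentions finitely many elements of $\beta$, and comparisons depend only on their relative order. So $D$ is a recursive functor that preserves direct limits and pullbacks.

If $\beta$ is a wellorder, an infinite branch would give some $t\in\sem\Ord$ together with an infinite descending sequence in $\{e\}^t$. As $\Z$ refutes this, $D$ is provable.

Now let $\mathrm{rk}(t)\le\alpha$, and use the rank function of $t$ for $r$. Send each position of type $\Ord$ in $f(t)$ to the sequence of attempts that follows the path to it, choosing the shortest possible $p$ at each step. This map sends predecessors to proper extensions, so $\mathrm{rk}(f(t))\le D(\alpha+1)$. Finally, $\beta\mapsto D(\beta+1)$ is again a provable dilator.
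\end{proof}

\begin{exa}[Kruskal's theorem]
Regard an input of type $(\N\to\N)\times\Ord$ as a relation $\le$ on $\NN$ together with a tree $t$. Consider the $\Pi^0_1$ statement that $\le$ is a quasi-order and that every bad sequence for $\le$ is an internal node of $t$.

Define an output tree whose internal nodes are the finite sequences of finite labelled trees that are bad for homeomorphic embedding. Keep a sequence of length $n$ only if $n$ steps of search find no counterexample to the $\Pi^0_1$ statement. The minimal bad sequence argument proves in $\Z$ that this output is always wellfounded. So the function is represented by a term of type $(\N\to\N)\times\Ord\to\Ord$. The term is obtained from the classical proof, without a separate constructive argument such as that of \cite{veldman}.
\end{exa}

\section{Directions for future work}
\label{sec:future}

We close with two questions that the present arguments do not settle.

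\subsection{Other calculi}

The translation of Section \ref{sec:state} adds one number argument to each predicate and uses one accessibility predicate. We therefore expect it to adapt to $\mathrm F_\omega$ and higher-order arithmetic. Weaker calculi need more care. Curzi and Das \cite{curzidas} show that positive fixed point types represent exactly the numerical functions that are provably recursive in $\Pi^1_2\text{-}\mathrm{CA}_0$. Does this correspondence extend to all proper data types?

\subsection{Stronger hypotheses}

Lemma \ref{lem:pres} preserves the hypothesis that a given relation is wellfounded. Its proof does not apply to the hypothesis that a given functor is a dilator, because under the translation this statement ranges over relations that depend on the state. We do not know whether Theorem \ref{thm:cons} holds for such hypotheses. One can also ask for a version in which accessibility is taken over a large type and eliminated into a universe. This would bear on whether excluded middle can be removed from Carneiro's proof of the consistency of ZF in type theory \cite{carneiro}.

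\end{document}
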